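# Optimal active clustering with noisy queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Training data can be labeled by asking experts whether two items belong to the same class. Lutz, de Panafieu, Scott and Stein looked for the best way to choose these queries when the answers are correct. We determine the optimal strategy and its cost when each answer is wrong with probability $\varepsilon<1/2$. Our main result is exact. When the labels are independent, with arbitrary distributions, and one example of each class is available, comparing an item with its currently most likely class minimizes the expected number of queries between different classes needed to learn the labels. The proof measures the progress of an arbitrary algorithm by counting polynomials with prescribed orders of vanishing. We deduce that clustering $n$ items into $k=o(n/\ln^2 n)$ classes, with no labeled examples and vanishing error probability, takes

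$$(1+o(1))\left(\frac{nk}{2(1-2\varepsilon)^2}+\frac{n\ln n}{2(1-2\varepsilon)\ln\frac{1-\varepsilon}{\varepsilon}}\right)$$

queries in the worst case. The same formula holds for balanced classes when repeating a query repeats its answer. For a uniformly random set partition, noise multiplies the optimal cost by $(1-2\varepsilon)^{-2}+o(1)$.

## 1 Introduction

Supervised classification needs labeled examples, and producing them takes human time. It is often easier to decide whether two items are of the same kind than to name the kind. One can therefore group the items by pairwise queries and name the groups afterwards. Lutz, de Panafieu, Scott and Stein [11] called this *active clustering* and asked which algorithms need the fewest queries on average.

They studied two random models. For a uniformly random partition of $n$ items, they characterized the optimal algorithms and showed that these use about $n^2/(2\ln n)$ queries. For items that choose among $k$ classes independently, they conjectured that the *clique algorithm* is optimal. It compares each new item with the known blocks, largest first.

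Both statements assume that the experts are never wrong. The same paper proposes ways to detect and repair errors, but does not determine the best strategy or its cost under noise. The problem is then quite different. No answer is final, so items cannot simply be merged, and the state of the algorithm is a posterior distribution on $k^n$ labelings. A query between two unresolved items carries information about both. An algorithm might hope to exploit this, as an error-correcting code exploits parity checks.

We show that this does not make the classes any cheaper to find. Section 2.1 gives an exact lower bound that is additive over the items and is attained by the natural noisy version of the clique algorithm. Sections 2.2–2.4 derive the sharp query complexity of noisy clustering in both models of [11], and in the faulty oracle model of Mazumdar and Saha [13]. The proofs are in Section 3, and Section 4 lists open problems.

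**Related works.** Mazumdar and Saha [13] introduced clustering with a faulty oracle, whose errors persist when a query is repeated. For fixed $\varepsilon$ they proved the bounds $\Omega(nk)$ and $O(nk\log n)$, and they raised the question of sharp thresholds. After work in [10, 14], Xia and Huang [18] found the order of magnitude $n(k+\log n)$, up to an additive $O(k^8\log^3 n)$. These lower bounds examine one item at a time, with the other labels revealed. A query may then be credited to both of its items, and the constants do not match.

Yun and Proutière [19] found the optimal error exponent of adaptive sampling in the stochastic block model with a fixed number of classes. That is the regime in which our $n\ln n$ term dominates, and we obtain this term by a standard change of measure. The new term is the one that grows with $k$. Repeated noisy queries are studied in [4], and in [17] for a fixed instance with error probability tending to zero. A bounded number of adversarial errors is treated in [5]. For sorting, the analogy drawn in [11], the sharp noisy complexity was found by Gu and Xu [7].

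With a single item, our problem is a search among $k$ boxes. The rule of examining the most likely box goes back to [15, 20]; see also [3] and, without noise, Massey's guessing problem [12]. The difficulty here is to show that the costs of $n$ such searches add up when queries can mix them. We use the polynomial method for hyperplanes [1], with multiplicities [2]. Splitting an interpolation problem along a hyperplane is the basic step of Hirschowitz's *méthode d'Horace* [8]. We know of no earlier use of these tools for noisy queries.

## 2 Our results

Each answer is wrong with a known, fixed probability $\varepsilon\in(0,1/2)$, independently of everything else. A pair may be queried repeatedly with fresh noise, except in Section 2.3. Algorithms are adaptive, may be randomized, and stop almost surely. We write

$$\delta=1-2\varepsilon,\qquad \rho=\frac{\varepsilon}{1-\varepsilon},\qquad \lambda=\ln\frac1\rho,\qquad D=\delta\lambda .$$

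Thus $\delta=(1-\rho)/(1+\rho)$, and $D$ is the Kullback–Leibler divergence between the two possible laws of an answer. Implied constants may depend on $\varepsilon$. A query is *crossing* if its correct answer is negative.

### 2.1 Independent labels

Suppose that the items have independent labels $X_1,\dots,X_n\in[k]$, with $k\ge2$, where $X_v$ has a known distribution $p^v$. In this subsection only, the algorithm also holds a labeled example of each class. It can therefore ask both "$X_u=X_v$?" and "$X_v=c$?".

**Definition 1.** An algorithm is *greedy* if each of its queries has the form "$X_v=c$?", where $c$ is a most likely label of $v$ given the previous answers. The *guessing cost* of a vector $q\in\mathbb R_{\ge0}^k$ is

$$G(q)=(1+\rho)\sum_{c<c'}\ \sum_{i,j\ge0}\min\big(q_c\rho^i,\ q_{c'}\rho^j\big).$$

The function $G$ is symmetric, concave, nondecreasing and homogeneous of degree one. It vanishes on point masses. Its maximum over probability vectors is

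$$G(1/k,\dots,1/k)=\frac{k-1}{2\delta^2}.$$

**Theorem 2.** *For any algorithm, let $\pi^v$ be the posterior distribution of $X_v$ when the algorithm stops. Then*

$$\mathbb E[\text{number of crossing queries}]\ \ge\ \sum_{v=1}^n\Big(G(p^v)-\mathbb E\,G(\pi^v)\Big).$$

*Equality holds for every greedy algorithm.*

**Corollary 3.** *Let $0<\alpha<1$, and consider the algorithms that guess each label with error probability at most $\alpha$. The optimal expected number of crossing queries tends to $\sum_vG(p^v)$ as $\alpha\to0$. The optimal expected number of all queries is*

$$\sum_vG(p^v)+O\big(n(\alpha k+\ln(k/\alpha))\big).$$

*Greedy algorithms achieve both.*

For $p_1\ge\dots\ge p_k$, the cost $G(p)$ tends to $\sum_i(i-1)p_i$ as $\varepsilon\to0$. Adding one positive query gives $\sum_i ip_i$, the cost per item of the clique algorithm found in [11]. Theorem 2 is thus a noisy counterpart of the conjecture made there.

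The theorem also covers side information. If the items are independent (feature, label) pairs, then the labels are independent given all the features. The bound therefore applies to algorithms that use any similarity measure computed from the features.

### 2.2 Partitions with a given number of blocks

From now on there are no labeled examples, and the algorithm must output the exact partition. Let $n\ge3$, $2\le k\le n$, $0<\eta<1$, and $\Lambda=\ln(n/\eta)$.

**Theorem 4.**

*(a) There is an algorithm, depending only on $n,k,\varepsilon,\eta$, with the following property. On every partition with block sizes $n_1,\dots,n_k\ge0$, it errs with probability at most $\eta$, and its expected number of queries is at most*

$$G(n_1,\dots,n_k)+\frac{n\Lambda}{2D}+O\big(n\ln(k\Lambda)+k^{3/2}n^{1/2}\Lambda\big).$$

*(b) Let the labels be independent with common distribution $p$, where $p_{\min}=\min_cp_c>0$. Every algorithm with error probability at most $\eta$, even one that knows $p$, makes on average at least*

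$$nG(p)+\frac{n\Lambda}{2D}-\eta\left(\frac{nk}{2\delta^2}+\frac{n\Lambda}{2D}\right)-O\big(n\ln(1/p_{\min})+k^2+k\Lambda\big)$$

*queries.*

In the random model of (b), concavity gives $\mathbb E\,G(n_1,\dots,n_k)\le nG(p)$. So one algorithm matches both main terms without knowing $p$. For example, if $\eta=1/n$ and $k\le n^{1/4}$, the two bounds differ by $O(n\ln(1/p_{\min})+n\ln\ln n)$.

**Corollary 5.** *Fix $\eta\in(0,1)$ and let $2\le k=o(n/\ln^2n)$. The optimal expected number of queries for recovering a partition into at most $k$ blocks, with error probability at most $\eta$, is*

$$(1-\eta+o(1))\left(\frac{nk}{2\delta^2}+\frac{n\ln n}{2D}\right). \tag{1}$$

*This holds both in the worst case and on average over independent uniform labels.*

The factor $1-\eta$ appears because an algorithm may give up at the start with probability almost $\eta$.

### 2.3 Persistent errors

In the model of [13], the answers for different pairs are independent, but repeating a query returns the same answer. Very small blocks cannot be recovered in this model, so we assume that the partition is balanced.

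**Theorem 6.** *Fix $\beta,\eta\in(0,1)$ and let $2\le k=o(n/\ln^2n)$. With persistent errors, the optimal worst-case expected number of queries for recovering a partition into $k$ blocks of size at least $\beta n/k$, with error probability at most $\eta$, is also given by (1).*

This theorem counts queries only. The first step of its algorithm is an exhaustive search over the partitions of a small sample.

### 2.4 Uniform distribution on partitions

**Theorem 7.** *Fix $\eta\in(0,1)$. For a uniformly random partition of $n$ items, the optimal average number of queries with error probability at most $\eta$ is*

$$(1-\eta+o(1))\,\frac{n^2}{2\delta^2\ln n}.$$

For small $\eta$, this is the noiseless optimum of [11] multiplied by $1/\delta^2$. Experts who are wrong one time in ten raise the cost by about $56\%$.

## 3 Proofs

For a nonzero vector $q\ge0$, the *list of $q$* is the sequence of all pairs $(c,j)$ with $q_c>0$ and $j\ge0$, in nonincreasing order of their *weight* $q_c\rho^j$. Ties are broken arbitrarily. Let $w_0\ge w_1\ge\cdots$ be the weights, and put $|q|=\sum_cq_c$. Separating the pairs of entries from the same class from the other pairs gives

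$$W(q):=\sum_{a\ge0}a\,w_a=\sum_{b<a}\min(w_a,w_b)=\frac{\rho\,|q|}{(1-\rho)^2}+\frac{G(q)}{1+\rho}. \tag{2}$$

### 3.1 Proof of Theorem 2

View a labeling as a point of $[k]^n\subset\mathbb R^n$. Each query asks whether this point lies on some affine hyperplane, and this is all we use about the queries. We construct a potential on posterior distributions, evaluate it on product distributions, and bound its decrease in one query.

Let $m:[k]^n\to\mathbb N$. Let $I(m)$ be the ideal of real polynomials that vanish to order at least $m(x)$ at every $x$. This means that $\partial^jf(x)=0$ for all $j\in\mathbb N^n$ with $|j|<m(x)$. By the Chinese remainder theorem, $I(m)$ has codimension

$$L(m)=\#\{(x,j):|j|<m(x)\}.$$

Let $I_r(m)$ be the set of elements of $I(m)$ of degree at most $r$. Let $h_r(m)$ be its codimension among all polynomials of degree at most $r$, with $I_{-1}(m)=\{0\}$ and $h_{-1}(m)=0$. Then $h_r(m)\le L(m)$, with equality for large $r$. Define

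$$\Delta(m)=\sum_{r\ge0}\big(L(m)-h_r(m)\big).$$

**Lemma 8.** *Let $H$ be a hyperplane. Obtain $m_0$, $m_1$ and $m_2$ from $m$ by lowering its positive values by one on $H$, off $H$, and everywhere, respectively. Then*

$$\Delta(m)+\Delta(m_2)\le\Delta(m_0)+\Delta(m_1)+L(m_0)-L(m_2).$$

*Proof.* Let $\ell=0$ be an equation of $H$. A polynomial vanishes on $H$ exactly when it is a multiple of $\ell$. Multiplication by $\ell$ raises the order of vanishing by one on $H$ and leaves it unchanged elsewhere. Hence restriction to $H$, as a linear map on $I_r(m)$, has kernel $\ell\cdot I_{r-1}(m_0)$. On $I_r(m_1)$ it has kernel $\ell\cdot I_{r-1}(m_2)$.

Since $I_r(m)\subseteq I_r(m_1)$, the first image is contained in the second. Therefore

$$\dim I_r(m)-\dim I_{r-1}(m_0)\le\dim I_r(m_1)-\dim I_{r-1}(m_2),$$

or equivalently

$$h_r(m_1)+h_{r-1}(m_0)\le h_r(m)+h_{r-1}(m_2).$$

At each point, the values of $m_0,m_1$ are those of $m,m_2$ in some order. So $L(m_1)+L(m_0)=L(m)+L(m_2)$. Subtract the last inequality from this identity and sum over $r\ge0$, using $\sum_{r\ge0}(L-h_{r-1})=L+\Delta$. ∎

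For a finite measure $\mu$ on $[k]^n$ and $t>0$, set

$$m^\mu_t(x)=\#\{i\ge0:\mu(x)\rho^i>t\},\qquad F(\mu)=(1-\rho)^n\int_0^\infty\Delta(m^\mu_t)\,dt .$$

A change of variable shows that $F$ is homogeneous of degree one. Since $|j|<m_t^\mu(x)$ is equivalent to $\mu(x)\rho^{|j|}>t$, we also have

$$(1-\rho)^n\int_0^\infty L(m^\mu_t)\,dt=(1-\rho)^n\sum_{x,j}\mu(x)\rho^{|j|}=|\mu|, \tag{3}$$

where $|\mu|$ is the total mass. The next lemma shows in particular that $F$ is finite.

**Lemma 9.** *If $\mu$ is a probability measure with marginals $q^1,\dots,q^n$, then*

$$F(\mu)\le\frac{n\rho}{1-\rho}+\delta\sum_vG(q^v),$$

*with equality if $\mu$ is a product measure.*

*Proof.* Let $(c_v(a),j_v(a))$, for $a=0,1,\dots$, be the list of $q^v$. For $a\in\mathbb N^n$, write $c(a)=(c_v(a_v))_v$ and $j(a)=(j_v(a_v))_v$. Define a Newton polynomial and a linear form by

$$N_a(x)=\prod_{v=1}^n\ \prod_{0\le i<a_v}\big(x_v-c_v(i)\big),\qquad \varphi_a(f)=\partial^{j(a)}f(c(a)).$$

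The leading term of $N_a$ is $x^a$. So the $N_a$ with $|a|\le r$ form a basis of the polynomials of degree at most $r$.

In each list, the entries of a given class appear in increasing order of $j$. Hence the $v$-th factor of $N_a$ vanishes at $c_v(b_v)$ to order greater than $j_v(b_v)$ if $b_v<a_v$, and to order exactly $j_v(b_v)$ if $b_v=a_v$. It follows that

$$\varphi_a(N_a)\ne0,\qquad \varphi_b(N_a)=0\ \text{ unless }b\ge a\text{ coordinatewise}. \tag{4}$$

Let $A_t=\{a:\mu(c(a))\rho^{|j(a)|}>t\}$. The ideal $I(m^\mu_t)$ is the common kernel of the $\varphi_b$ with $b\in A_t$, and $|A_t|=L(m_t^\mu)$. By (4), the $N_a$ with $a\in A_t$ are linearly independent modulo this ideal. Thus

$$h_r(m_t^\mu)\ge\#\{a\in A_t:|a|\le r\}. \tag{5}$$

If $\mu$ is a product measure, then $A_t$ is closed under decreasing coordinates. By (4), every $N_a$ with $a\notin A_t$ then lies in the ideal, so (5) is an equality.

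Summing (5) over $r$ gives $\Delta(m_t^\mu)\le\sum_{a\in A_t}|a|$. Integrating over $t$ gives

$$F(\mu)\le(1-\rho)^n\sum_{a\in\mathbb N^n}|a|\,\mu(c(a))\rho^{|j(a)|}=(1-\rho)\sum_vW(q^v),$$

with equality for product measures. In the last step we wrote $|a|=\sum_va_v$ and summed over the coordinates other than $v$. Now apply (2). ∎

**Lemma 10.** *Let $X$ have law $\mu$, and let $\mu'$ be its posterior after one noisy answer to "$X\in H$?". Then*

$$F(\mu)-\mathbb E\,F(\mu')\le\delta\,\mathbb P(X\notin H).$$

*Proof.* Obtain $\mu_0$ from $\mu$ by multiplying by $\rho$ on $H$, and $\mu_1$ by multiplying by $\rho$ off $H$. For $m=m_t^\mu$, the functions $m_0,m_1,m_2$ of Lemma 8 are $m_t^{\mu_0},m_t^{\mu_1},m_t^{\rho\mu}$. Integrating that lemma and using (3) gives

$$(1+\rho)F(\mu)\le F(\mu_0)+F(\mu_1)+|\mu_0|-\rho=F(\mu_0)+F(\mu_1)+(1-\rho)\,\mathbb P(X\notin H).$$

Now $\mu_0(x)/(1+\rho)$ is the probability that $X=x$ and the answer is negative. Likewise, $\mu_1(x)/(1+\rho)$ is the probability that $X=x$ and the answer is positive. By homogeneity, $\mathbb E\,F(\mu')=(F(\mu_0)+F(\mu_1))/(1+\rho)$. Divide by $1+\rho$. ∎

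*Proof of Theorem 2.* We may condition on the internal randomness of the algorithm. Let $\mu^{(s)}$ be the posterior after $s$ queries, frozen once the algorithm stops, and let $\pi^v_s$ be its marginals. The prior is a product measure, so Lemmas 10 and 9 give

$$\delta\,\mathbb E[\text{crossing queries among the first }s]\ge F(\mu^{(0)})-\mathbb E\,F(\mu^{(s)})\ge\delta\sum_v\big(G(p^v)-\mathbb E\,G(\pi^v_s)\big).$$

Since $G$ is bounded on probability vectors, letting $s\to\infty$ proves the inequality.

A greedy algorithm keeps the posterior a product measure, and each query changes only one marginal $q$. Let $c$ be the queried label. Obtain $q^-$ and $q^+$ from $q$ by multiplying $q_c$ by $\rho$ and by $1/\rho$. Since $q_c$ is maximal, deleting the first weight from the list of $q^+$ gives the weights of $q$. Deleting the next gives those of $q^-$. Hence

$$W(q^+)=W(q)+\frac1{1-\rho},\qquad W(q^-)=W(q)-\frac{|q^-|}{1-\rho}.$$

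The expected value of $W$ at the new marginal is $\varepsilon W(q^+)+(1-\varepsilon)W(q^-)$. As $(1-\varepsilon)|q^-|=\varepsilon+\delta(1-q_c)$, this equals $W(q)-(1-q_c)/(1+\rho)$. By (2), $G$ decreases in expectation by exactly $1-q_c$, the probability that the query is crossing. Summing over the queries gives equality. ∎

### 3.2 Proof of Corollary 3

We first bound the final term in Theorem 2.

**Lemma 11.** *Let $\pi$ be the posterior of a label given some observations. If the label can be guessed from them with error probability at most $\alpha\in(0,1]$, then*

$$\mathbb E\,G(\pi)\le\frac{\alpha k}{2\delta^2}+O\big(\alpha\ln(ek/\alpha)\big).$$

*The last term is $O(\ln k)$.*

*Proof.* Permute the coordinates of $\pi$ so that the guess comes first and the others are in random order. Symmetry, concavity and monotonicity give $\mathbb E\,G(\pi)\le G(1,y,\dots,y)$, where $y=\alpha/(k-1)$.

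The pairs among the last $k-1$ classes contribute $\alpha(k-2)/(2\delta^2)$ in total. Each of the other $k-1$ pairs contributes $O(y\ln(e/y))$, because $\sum_i\min(\rho^i,z)=O(z\ln(e/z))$ for $0<z\le1$. ∎

All our algorithms use Wald's sequential test. A *$(J,T)$-test* repeats a query until the number of positive answers minus the number of negative answers reaches $T$ (it *passes*) or $-J$ (it *fails*). The gambler's ruin formulas give the following.

- On a crossing pair, the test passes with probability at most $\rho^T$ and has expected length at most $J/\delta$.
- On any other pair, it fails with probability at most $\rho^J$ and has expected length at most $T/\delta$.

A *trial* is a $(1,T)$-test. Suppose that we have blocks, each with a representative and a weight $q_c>0$. An *$(M,T)$-search* for an item $v$ goes through the first $M$ entries $(c,j)$ of the list of $q$. For each entry, it runs a trial between $v$ and the representative of $c$. It returns the first block whose trial passes, and returns nothing if all $M$ trials fail. Put

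$$C_q(c)=(1+\rho)\sum_{j\ge0}\rho^j\,\#\{\text{entries }(c',i)\text{ before }(c,j)\text{ with }c'\ne c\}.$$

If there are at most $k$ blocks and their weights are equal, then $C_q(c)=O(k)$.

**Lemma 12.**

*(i) A search makes on average at most $M/\delta$ crossing queries and $O(T)$ other queries. With probability at most $M\rho^T$, it returns a block whose representative is not in the class of $v$.*

*(ii) Suppose that the representatives are in distinct classes, and that $v$ is in the class of the representative of $c$. Then the search makes on average at most $C_q(c)$ crossing queries.*

*(iii) If $r\ge0$ is supported on the support of $q$, then $G(r)\le\sum_cr_cC_q(c)$, with equality for $r=q$.*

*Proof.* There are at most $M$ crossing trials. Each other trial ends the search with probability at least $1-\rho$. This gives (i).

For (ii), consider an entry of another class that is preceded by exactly $s$ entries of class $c$. Its trial is run with probability at most $\rho^s$, so it costs at most $\rho^s/\delta$ on average. Its contribution to $C_q(c)$ is $(1+\rho)\sum_{j\ge s}\rho^j=\rho^s/\delta$.

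For (iii), the right side is $1+\rho$ times a sum over pairs of entries from different classes. Each pair contributes $r_c\rho^j$, where $(c,j)$ is its later entry. This is at least the minimum that appears in $G(r)$, and equals it when $r=q$. ∎

*Proof of Corollary 3.* The lower bounds follow from Theorem 2 and Lemma 11.

For the upper bounds, search for each $v$ among the labeled examples, with weights $p^v$ and $M=kJ$. Take the least $J$ and then the least $T$ with $\rho^J\le\alpha/2$ and $M\rho^T\le\alpha/2$. Then $T=O(\ln(k/\alpha))$. The first $kJ$ entries weigh at least as much as the entries with $j<J$. So the search returns nothing with probability at most $(1-\rho)\sum_{a\ge M}w_a\le\rho^J$. Lemma 12 now gives the error bound and the costs.

Finally, the search is greedy. Each failed trial multiplies the unnormalized posterior weight of its class by $\rho$, and during a trial that weight is at least its starting value. ∎

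### 3.3 Proof of Theorem 4(a)

Let $J=\lceil5\Lambda/\lambda\rceil$, $M=2kJ$ and $\theta=(k\Lambda)^{-2}$. Let $T,T',U$ be the least positive integers with

$$M\rho^T\le\theta,\qquad nM\rho^{T'}\le\eta/4,\qquad n\rho^{2U}\le\eta/2.$$

Then $\rho^J\le(\eta/n)^5$, $T=O(\ln(k\Lambda))$, $T'=O(\Lambda)$ and $U=\Lambda/(2\lambda)+O(1)$.

The algorithm has three phases. It gives up if it ever has more than $k$ blocks. The second phase adapts the detection of errors along cycles proposed in [11].

1. Take the items in uniformly random order. For each, run an $(M,T)$-search with the current block sizes as weights. Add the item to the block returned. If none is returned, make the item the representative of a new block.
2. In each block, split the items other than the representative into groups of size $\lceil\Lambda\rceil$, the last possibly smaller. Arrange each group and the representative in a cycle; a single item gives two parallel edges. Run a $(J,U)$-test on every edge.
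3. Remove all groups that have a failed edge. Reinsert their items as in Phase 1, using $(M,T')$-searches.

**Correctness.** Block sizes lie between $1$ and $n$. So each block has at most $J+(\ln n)/\lambda\le2J$ entries of weight at least $\rho^{J-1}$. Hence the first $M$ entries include at least $J$ from every block.

Call a search a *miss* if it returns nothing although the item's class has a representative. The probability that any miss occurs is at most $2n\rho^J\le\eta/4$. Without a miss, the representatives are in distinct classes.

Call an item *misplaced* if it is not in the class of its representative. A cycle containing a misplaced item has at least two crossing edges. So some such cycle passes all its tests with probability at most $n\rho^{2U}\le\eta/2$. Phase 3 misplaces an item with probability at most $\eta/4$. If none of these three events occurs, the output is correct.

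**Cost of Phase 1.** The non-crossing queries cost $O(nT)$. To count the crossing ones, put $p=(n_c/n)_c$, and consider the moment when $t$ items have been placed, with $1\le t<n$. Let $s$ and $r$ be the vectors of class frequencies among the placed and the remaining items. Given the past, the class of the next item has law $r$.

Suppose that there has been no miss. Let $tq_c$ be the size of the block whose representative is in class $c$, or $0$ if there is none. By Lemma 12, the conditional expected number of crossing queries in the next search is at most

$$G(q)+\frac M\delta\,\|r-q\|_1 .$$

Every positive $p_c$ is at least $1/n$, so $C_p(c)=O(k\ln n)$. Lemma 12(iii) then gives

$$G(q)\le\sum_cq_cC_p(c)\le G(p)+O(k\Lambda)\,\|q-p\|_1 .$$

Each item is misplaced with probability at most $\theta$, so $\|q-s\|_1$ contributes at most $2\theta$ in expectation. The variance bound for sampling without replacement and the Cauchy–Schwarz inequality give

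$$\mathbb E\|s-p\|_1\le\sqrt{k/t},\qquad \mathbb E\|r-p\|_1\le\sqrt{k/(n-t)}.$$

Searches made after a miss contribute $O(n^2M\rho^J)=O(1)$ in total. Summing over $t$, the expected number of crossing queries is at most

$$nG(p)+O\big(k\Lambda(n\theta+\sqrt{kn})\big)=G(n_1,\dots,n_k)+O\big(n+k^{3/2}n^{1/2}\Lambda\big).$$

**Cost of Phases 2 and 3.** If there are $b$ blocks, there are $n-b$ grouped items and at most $n/\Lambda+b$ groups. So there are at most $n+n/\Lambda$ edges. On average, at most $2n\theta$ of them are crossing. Phase 2 therefore costs at most

$$\Big(n+\frac n\Lambda\Big)\frac U\delta+\frac{2n\theta J}\delta=\frac{n\Lambda}{2D}+O(n).$$

On average, at most $n\theta+2n\rho^J$ groups are removed. Reinserting one costs $O(k\Lambda^2)$, so Phase 3 costs $O(n)$. ∎

### 3.4 Proof of Theorem 4(b) and Corollary 5

We may assume that the algorithm has finite average cost. Give it labeled examples, and extend it to output labels as follows. If it outputs at most $k$ blocks, search for one item of each block among the examples, using equal weights. Give the label found to the whole block. Otherwise output any labeling.

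With $M=O(k\Lambda)$ and $T=O(\Lambda)$, each search errs with probability at most $\eta/n^2$. By Lemma 12, the searches cost $O(k^2+k\Lambda)$ together. The output labeling is wrong with probability at most $\eta'=\min(1,\eta+\eta/n)$.

Let $Y$ and $Z$ be the expected numbers of crossing and non-crossing queries of the extended algorithm. Theorem 2 and Lemma 11 give

$$Y\ge nG(p)-\frac{\eta'nk}{2\delta^2}-O(n\ln k). \tag{6}$$

Next, let $X$ be the random labeling. Obtain $X'$ by giving a uniformly random item a uniformly random different label. We compare two experiments: draw $(X,X')$ and run the algorithm on $X$, or draw $(X,X')$ and run it on $X'$.

By the chain rule (see [9]), the divergence of the first experiment from the second is $D$ times the expected number, in the first, of queries whose correct answers under $X$ and $X'$ differ. For a non-crossing query, the answers differ with probability at most $2/n$. For a crossing query, the probability is at most $2/(n(k-1))$. So the divergence is at most

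$$\frac{2D}n\Big(Z+\frac Y{k-1}\Big).$$

In the first experiment, the output equals $X$ with probability at least $1-\eta'$. Write $x\sim x'$ if the two labelings differ in exactly one coordinate; then $\mathbb P(X=x)\le\mathbb P(X=x')/p_{\min}$. In the second experiment, the output therefore equals $X$ with probability

$$\sum_{x'}\sum_{x\sim x'}\frac{\mathbb P(X=x)}{n(k-1)}\ \mathbb P(\text{output }x\mid\text{input }x')\le\frac{\eta'}{n\,p_{\min}}.$$

By the data processing inequality, the divergence is at least $(1-\eta')\ln(np_{\min}/\eta')-\ln2$. Hence

$$Z+\frac Y{k-1}\ge(1-\eta')\frac{n\Lambda}{2D}-O\big(n\ln(1/p_{\min})\big). \tag{7}$$

Add $1-1/(k-1)$ times (6) to (7). Since $G(p)/(k-1)\le1/(2\delta^2)$, $k\le1/p_{\min}$ and $\eta'-\eta\le1/n$, this proves Theorem 4(b). ∎

*Proof of Corollary 5.* For $k=o(n/\ln^2n)$, uniform $p$ and $\Lambda\sim\ln n$, both error terms in Theorem 4 are $o(nk+n\ln n)$. Part (b) gives the lower bound on average, and hence in the worst case.

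For the upper bound, give up at the start with probability $\eta-1/\ln n$. Otherwise run the algorithm of (a) with error probability $1/\ln n$, and use $G(n_1,\dots,n_k)\le n(k-1)/(2\delta^2)$. ∎

### 3.5 Proof of Theorem 6

Here implied constants may also depend on $\beta$. With persistent errors we may assume that no pair is queried twice. The algorithm then makes at most $n^2$ queries and behaves exactly as it would under independent noise. Independent uniform labels satisfy the balance condition with probability $1-n^{-\omega(1)}$. The lower bound therefore follows from Theorem 4(b).

For the upper bound, we start from a fully clustered sample, as in [13, 14, 18]. We then separate searching from verifying, as in [18].

**Lemma 13.** *Suppose that all pairs among $N$ items are queried, and that every block of their partition $P$ has at least $2s$ items. Then $P$ agrees with more answers than any other partition, except with probability at most $\sum_{f\ge1}(N^2e^{-\delta^2s/4})^f$.*

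*Proof.* Let $P'\ne P$, and write $P(u)$ and $P'(u)$ for the blocks containing $u$. Call $u$ *far* if $|P(u)\triangle P'(u)|\ge s$.

Suppose that $u$ and $v$ are not far. If $P(u)=P(v)$, then $P'(u)$ and $P'(v)$ each contain more than half of this block, so they are equal. If $P'(u)=P'(v)$, then $|P(u)\triangle P(v)|<2s$, so $P(u)=P(v)$. Thus the two partitions agree on the items that are not far.

It follows that there are $f\ge1$ far items, and that at most $N^{2f}$ partitions have exactly $f$. Each of these disagrees with $P$ on at least $fs/2$ pairs. It does as well as $P$ only if at least half of those pairs are answered wrongly. By Hoeffding's inequality, this has probability at most $e^{-\delta^2fs/4}$. ∎

Fix $0<\gamma<\delta/4$. Take $J,M,\theta,T,T'$ as in Section 3.3, with error parameter $1/n$. Let $s=\lceil A\ln n\rceil$ for a large constant $A$, and let

$$g=\left\lceil\frac{\ln n}{\lambda(\delta-3\gamma)}\right\rceil .$$

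The following algorithm never repeats a pair.

0. Sample $\lceil4ks/\beta\rceil$ items uniformly, query all their pairs, and take a partition that agrees with the most answers. From each block choose two disjoint *pools* of $s$ items.
1. Run an $(M,T)$-search for every item outside the sample. Use equal weights, and visit the blocks cyclically in a fresh random order. Put each query to a new member of the block's first pool.
2. In each block, split the items added in Phase 1 at random into groups of size $g+1$, leaving at most $g$ over. Query all pairs within each group. *Confirm* a grouped item if at most $(\varepsilon+\gamma)g$ of its $g$ answers are negative.
3. Reassign the unconfirmed items as in Phase 1, using $(M,T')$-searches and the second pools.

The algorithm gives up if Phase 0 does not produce $k$ blocks of size at least $2s$, if a search returns nothing, or if a search exhausts a pool.

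For large $A$, the following statements hold with probability $1-O(n^{-2})$.

- The sample contains at least $2s$ items of each class, and at most half of each class. This follows from Chernoff bounds.
- The sample is clustered correctly, by Lemma 13.
- No search returns nothing, since each does so with probability at most $\rho^J$.
- No search exhausts a pool. Indeed, the answers for one item and one block form a random walk with drift $\pm\delta$. While the search uses this walk, it stays in $[-2J,\max(T,T')]$. By Hoeffding's inequality, it is still there after $s$ steps with probability at most $n^{-5}$.

The exceptional event adds $O(1)$ to the expected cost. We may thus analyze the algorithm with correct pools that are never exhausted.

**Correctness.** By Markov's inequality, with probability $1-o(1)$ at most $n/(k\ln n)$ items are misplaced in Phase 1. Condition on such an outcome. Each block has then received at least $\beta n/(3k)$ items, of which a fraction at most $3/(\beta\ln n)$ is misplaced.

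Consider a misplaced item in a group. The probability that at least $\gamma g$ of its partners are misplaced is at most $2^g(3/(\beta\ln n))^{\gamma g}=n^{-\omega(1)}$. Otherwise at least $(1-\gamma)g$ of its pairs are crossing.

If $\xi$ is the indicator of a negative answer on a crossing pair, then $\mathbb E\rho^{2\xi}=\rho$. By Markov's inequality, the item is therefore confirmed with probability at most

$$\rho^{(1-\gamma)g-2(\varepsilon+\gamma)g}=\rho^{(\delta-3\gamma)g}\le1/n .$$

There are $o(n)$ misplaced items, so with probability $1-o(1)$ none is confirmed. Phase 3 also errs with probability $o(1)$.

**Cost.** Phase 0 costs $O(k^2\ln^2n)=o(nk)$. In Phase 1, the position of the correct block in the cyclic order is uniform. By Lemma 12, this phase costs at most $n(k-1)/(2\delta^2)+O(nT)$. Phase 2 costs at most $ng/2$.

An unconfirmed item is left over, or lies in a group with a misplaced item, or received unusually many wrong answers. So the expected number of unconfirmed items is at most

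$$kg+(g+1)n\theta+ne^{-2\gamma^2g}=o(n).$$

Each costs $O(k+\ln n)$ in Phase 3. The total is at most

$$(1+o(1))\left(\frac{nk}{2\delta^2}+\frac{n\ln n}{2\lambda(\delta-3\gamma)}\right).$$

Finally, give up at the start with probability $\eta-o(1)$, and let $\gamma\to0$. ∎

### 3.6 Proof of Theorem 7

Let $B_n$ be the Bell numbers and put $\kappa=n/\ln n$. We use Stam's representation [16]. Draw $K$ with $\mathbb P(K=k)=k^n/(e\,k!\,B_n)$, and give the items independent uniform labels in $[K]$. The resulting partition is uniform.

Dobiński's formula gives $\mathbb EK^j=B_{n+j}/B_n$, and $B_{n+1}/B_n\sim\kappa$ [6, Chapter VIII]. By Chebyshev's inequality, $K/\kappa\to1$ in probability. Choose $\gamma_n\to0$ so that $|K/\kappa-1|\le\gamma_n$ with probability $1-o(1)$, and call these values of $K$ *typical*.

**Lower bound.** Let $\eta_k$ be the error probability given $K=k$. For typical $k$ with $\eta_k<1$, apply Theorem 4(b) with error parameter $\max(\eta_k,1/n)$. The conditional cost is at least

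$$(1-\eta_k)\frac{nk}{2\delta^2}-O(n\ln n+\kappa^2).$$

This is trivially true if $\eta_k=1$. Averaging over typical $k$, with $\mathbb E\eta_K\le\eta$, gives the bound.

**Upper bound.** It suffices to achieve error probability $o(1)$ with $(1+o(1))n\kappa/(2\delta^2)$ queries. Checking every pair of representatives to high confidence would cost order $\kappa^2\ln n=n\kappa$, which is too much. We reuse the failed trials instead. Let

$$J=\lceil3\ln\ln n/\lambda\rceil,\qquad R=\lceil2\ln n/\lambda\rceil,\qquad T=\lceil5\ln n/\lambda\rceil .$$

1. Take the items in turn. If there are currently $b$ blocks, run a $(bJ,T)$-search with equal weights, visiting the blocks cyclically in a fresh random order. Add the item to the block returned, or make it the representative of a new block.
2. Call a pair of blocks *deficient* if fewer than $R$ failed trials join them. For each deficient pair, run $R$ trials between the representatives. Output the connected components of the graph of all passed trials.

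We analyze an *ideal run*, in which a trial counts as failed exactly when its random walk, continued forever, reaches $-1$. It is still charged its real length. Crossing trials then always fail, and other trials fail with probability exactly $\rho$. The real and ideal outcomes of a trial differ with probability at most $\rho^T$. There are at most $n^2(J+R)$ trials, so the two runs coincide with probability $1-O(n^{-2})$.

Call a block a *duplicate* if its class already had a block when it was opened. The number $d$ of duplicates is stochastically dominated by $\mathrm{Bin}(n,\rho^J)$, and $\rho^J\le\ln^{-3}n$. The number $b$ of blocks after Phase 1 is at most $K+d$.

*Correctness.* Let $\widehat P$ be the output of the ideal run. Given the outcomes and the internal randomness, the posterior is supported on the coarsenings of $\widehat P$. Since the prior is uniform, the posterior weight of a coarsening is proportional to $\rho^{z}$, where $z$ is the number of failed trials inside its blocks.

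At least $R$ failed trials join any two blocks of $\widehat P$. So a coarsening that unites $f$ pairs of blocks has at most $n^{-2f}$ times the weight of $\widehat P$. A coarsening is determined by the pairs it unites. The conditional error probability is therefore at most $(1+n^{-2})^{b^2}-1$. Since $b/n\to0$ in probability, the error probability is $o(1)$.

*Cost of Phase 1.* Condition on a typical value $K=k$, so that $\mathbb Eb\le(1+o(1))\kappa$. Consider an item whose class already has a block, and fix one such block. Any other block is tried at most once for each failure on the fixed block, and once more if it comes earlier in the order. It is therefore tried on average at most

$$\frac\rho{1-\rho}+\frac12=\frac1{2\delta} \tag{8}$$

times. At most $k$ items are the first of their class, and each of them uses at most $Jb$ trials. Phase 1 thus costs at most

$$\frac{n\,\mathbb Eb}{2\delta^2}+\frac{kJ\,\mathbb Eb}\delta+O(nT)\le(1+o(1))\frac{n\kappa}{2\delta^2}.$$

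*Cost of Phase 2.* We show that on average $o(\kappa^2)$ pairs are deficient. At most $2d(k+d)$ pairs of blocks involve a class that has a duplicate, and this has expectation $o(\kappa^2)$.

Now fix two labels. In probability, $(2+o(1))\ln n$ items carry one of them, and all but $o(\ln n)$ of those arrive after both labels have appeared. For such an item, sample in advance an infinite sequence of trials with the first representative of its class. Let $O$ be the number of failures before the first pass. Let $B$ indicate that the first block of the other label precedes the first block of its own label in its random order.

Given the labels, the variables $O+B$ are independent and identically distributed, with mean (8). If neither class has a duplicate, each item contributes $O+B$ failed trials between the two blocks. By the law of large numbers, the sum is $(1+o(1))(\ln n)/\delta$ in probability. Since

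$$\lambda=\ln\frac{1+\delta}{1-\delta}>2\delta,$$

the sum exceeds $R$ with probability $1-o(1)$. This proves the claim.

The crossing trials of Phase 2 therefore cost $o(\kappa^2R)=o(n\kappa)$. The expected number of pairs of representatives in the same class is at most $n^2\rho^J/k$. So the other trials cost $O(RTn^2\rho^J/k)=O(n)$.

Finally, stop the algorithm after $\omega_nn\kappa$ queries. Here $\omega_n\to\infty$ so slowly that $\omega_n\le\ln n$ and $\omega_n\mathbb P(K\text{ is not typical})\to0$. By Markov's inequality, this adds $o(1)$ to the error probability. It also bounds by $o(n\kappa)$ the cost contributed by atypical $K$ and by runs that differ from the ideal one. ∎

## 4 Conclusion

The cost of noisy clustering has two parts. Finding the class of an item costs $G(p)$ crossing queries, and this work cannot be shared between items. Verifying the class takes about $(\ln n)/D$ queries involving the item, and each of these can serve two items.

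**Planning an annotation task.** The estimates of [11] were intended for choosing between direct labeling and pairwise queries. Theorem 4 makes that comparison possible when the experts err. If features give each item its own label distribution, Corollary 3 shows how to use them: rank the classes for each item, and update the ranking after every answer.

**Open problems.** Lemma 10 relies on positive and negative answers changing the likelihood by reciprocal factors. We do not know whether Theorem 2 has an analog for arbitrary unequal rates of false positives and false negatives. It would also be interesting to find the term of order $n$ in Theorem 4 when $k$ is fixed, and to achieve Theorem 6 in polynomial time for as large a range of $k$ as possible.

## References

[1] N. Alon and Z. Füredi. Covering the cube by affine hyperplanes. *European J. Combin.* 14, 1993.

[2] S. Ball and O. Serra. Punctured combinatorial Nullstellensätze. *Combinatorica* 29, 2009.

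[3] D. A. Castañón. Optimal search strategies in dynamic hypothesis testing. *IEEE Trans. Syst. Man Cybern.* 25, 1995.

[4] Y. Chen, R. K. Vinayak and B. Hassibi. Crowdsourced clustering via active querying: practical algorithm with theoretical guarantees. *HCOMP*, 2023.

[5] A. F. DePavia, O. Medrano Martín del Campo and E. Tani. Error-tolerant exact query learning of finite set partitions with same-cluster oracle. arXiv:2305.13402.

[6] P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.

[7] Y. Gu and Y. Xu. Optimal bounds for noisy sorting. *STOC*, 2023.

[8] A. Hirschowitz. La méthode d'Horace pour l'interpolation à plusieurs variables. *Manuscripta Math.* 50, 1985.

[9] E. Kaufmann, O. Cappé and A. Garivier. On the complexity of best-arm identification in multi-armed bandit models. *J. Mach. Learn. Res.* 17, 2016.

[10] K. G. Larsen, M. Mitzenmacher and C. Tsourakakis. Clustering with a faulty oracle. *The Web Conference*, 2020.

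[11] Q. Lutz, É. de Panafieu, A. Scott and M. Stein. Active clustering for labeling training data. *NeurIPS*, 2021. arXiv:2110.14521.

[12] J. L. Massey. Guessing and entropy. *ISIT*, 1994.

[13] A. Mazumdar and B. Saha. Clustering with noisy queries. *NeurIPS*, 2017. arXiv:1706.07510.

[14] P. Peng and J. Zhang. Towards a query-optimal and time-efficient algorithm for clustering with a faulty oracle. *COLT*, 2021.

[15] E. C. Posner and H. Rumsey. Continuous sequential decision in the presence of a finite number of hypotheses. *IEEE Trans. Inform. Theory* 12, 1966.

[16] A. J. Stam. Generation of a random partition of a finite set by an urn model. *J. Combin. Theory Ser. A* 35, 1983.

[17] R. S. Y. Teo, P. N. Karthik, R. K. Vinayak and V. Y. F. Tan. Almost asymptotically optimal active clustering through pairwise observations. arXiv:2602.05690.

[18] J. Xia and Z. Huang. Optimal clustering with noisy queries via multi-armed bandit. *ICML*, 2022. arXiv:2207.05376.

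[19] S.-Y. Yun and A. Proutière. Optimal sampling and clustering in the stochastic block model. *NeurIPS*, 2019.

[20] K. Sh. Zigangirov. On a problem in optimal scanning. *Theory Probab. Appl.* 11, 1966.
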